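\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\msg}{\mathsf{msg}}

\title{Optimal resilience for asynchronous broadcast from small groups:\\ termination is free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reliable broadcast over pairwise channels fails once a third of the $n$ parties are corrupt. If every group of $b$ parties has a broadcast channel of its own, the limit on the number of corruptions rises to $t<\frac{b-1}{b+1}n$. In asynchronous networks with $b\ge4$, this limit has been reached only by a protocol whose parties may have to run forever. The best terminating protocol, due to Ghinea, Hirt and Liu-Zhang, falls short of it for every such $b$. We close this gap. We give a deterministic, error-free, terminating protocol for every $t<\frac{b-1}{b+1}n$. Its latency is $O(b)$, each party sends $O(b^2)$ short messages to each of its groups, and for fixed $b$ it runs in polynomial time. The latency and communication bounds extend to general adversary structures. Consequently, terminating asynchronous reliable broadcast is possible against exactly those adversaries against which synchronous broadcast is possible.
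\end{abstract}

\section{Introduction}

Broadcast lets a sender give a value to $n$ parties so that the honest ones obtain the same value, even if the sender lies. With pairwise channels and no cryptographic setup, this is possible exactly when the number $t$ of corrupt parties is below $n/3$~\cite{PSL80}. The same bound governs \emph{reliable broadcast}, the form of the problem used in asynchronous networks~\cite{Bracha87}.

One way past this bound is to assume that small groups can already broadcast among themselves, for instance over a shared medium. Fitzi and Maurer~\cite{FM00} showed that groups of three raise the bound to $n/2$. Considine et al.~\cite{CFF05} showed that groups of $b$ raise it to exactly $\frac{b-1}{b+1}n$, so that groups of four already withstand a corrupt majority. Both results assume synchronous rounds.

Ghinea, Hirt and Liu-Zhang~\cite{GHL20} took up the asynchronous question. They proved that $t<\frac{b-1}{b+1}n$ remains necessary, and they matched this bound with a \emph{nonstop} protocol, in which a party that has its output may have to keep serving the others forever. Their \emph{terminating} protocol tolerates $t<n/2$ for $b\in\{3,4\}$. For $b>4$ it tolerates
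\[
t<\frac{(b-4)n+8}{b-2}\quad(b\text{ even}),\qquad\qquad t<\frac{(b-3)n+6}{b-1}\quad(b\text{ odd}).
\]
This leaves the resilience of terminating reliable broadcast open for every $b\ge4$. There is a natural reason to suspect that termination has a price. A corrupt majority can run the entire protocol with one honest party while the other honest parties are delayed, and those parties must then finish without its help.

We show that there is no such price. Our results are the following.
\begin{itemize}
\item For \emph{threshold adversaries}, terminating reliable broadcast is possible if and only if $t<\frac{b-1}{b+1}n$ (Theorem~\ref{thm:main} and Table~\ref{tab:fractions}). With an honest sender, all honest parties halt within $b+2$ message delays. With any sender, they halt within $2b+1$ delays of one another. Each party sends $O(b^2)$ messages to each of its groups, however large $n$ is.
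\item For \emph{general adversaries}, the same bounds hold whenever the parties cannot be arranged in a ring of $b+1$ blocks in which each two neighboring blocks might be the honest set. This is Raykov's condition for synchronous broadcast~\cite{Raykov15}, and it is necessary here too. As a by-product, we obtain synchronous broadcast under this condition with polynomial communication for every fixed $b$ (Theorem~\ref{thm:sync}).
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\hline
Group size $b$ & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
Terminating protocol of~\cite{GHL20} & $1/2$ & $1/2$ & $1/2$ & $1/2$ & $2/3$ & $2/3$\\
This paper (optimal) & $1/2$ & $3/5$ & $2/3$ & $5/7$ & $3/4$ & $7/9$\\
\hline
\end{tabular}
\caption{\small The fraction of corrupt parties tolerated by terminating protocols as $n\to\infty$.}
\label{tab:fractions}
\end{table}

In our protocol, a party keeps a \emph{level} that measures how far it is from having heard the sender's value in all of its groups. Honest levels eventually differ by at most one. A party at level $k$ moves to level $k-1$ when it holds a \emph{certificate}: a path of $k+1$ sets, each of which might be the honest set, whose members have announced the levels $0,\dots,k$. If this move leaves other honest parties behind at level $k+1$, they append the true honest set to the path and move as well. A path cannot keep growing, because it would close into a ring. Thus one party that moves past level $0$ pulls all the others after it. Moreover, every rule is monotone in the messages received. This allows a departing party to send in advance everything that it could ever be asked to send.

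Two remarks delimit these results. First, as in~\cite{CFF05,Raykov15,GHL20}, all $\binom nb$ groups have channels, and these channels are given as a primitive. Second, the impossibility half of our characterization is a known argument, which we include for completeness. The contribution is the protocol.

\section{Model}\label{sec:model}

\subsection{Parties, groups and channels}

There are $n$ parties, one of which is the sender $S$. A \emph{group} is a set of exactly $b$ parties. We assume $n>b\ge3$, since $b=2$ is the classical case and $n\le b$ is trivial. The set of honest parties is denoted $H$. The others are controlled by a computationally unbounded adversary, which also schedules the network. Our protocols are deterministic, so adaptive corruption is covered by letting $H$ be the parties that are never corrupted.

For each group $G$ and each $Q\in G$ there is a \emph{channel} on which $Q$ sends to $G$. It consists of numbered \emph{slots}, each of which is one instance of reliable broadcast inside $G$. A member receives at most one message per slot, with these guarantees:
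\begin{itemize}
\item If $Q$ is honest, every honest member of $G$ eventually receives what $Q$ sends in a slot, and receives nothing that $Q$ has not sent.
\item If an honest member of $G$ receives a message in a slot, every honest member of $G$ eventually receives the same message in that slot.
\end{itemize}
Messages still arrive at a party that has halted, but it ignores them.

An execution is a sequence of events with nondecreasing times. All honest parties start at time $0$, and local steps take no time. Our protocols read boundedly many slots, so we may choose the unit of time such that each ``eventually'' above takes at most one unit. The parties have no access to this clock. A \emph{moment} is the state between two events, and \emph{by time $T$} means after all events of time at most $T$.

\subsection{Reliable broadcast and termination}

The sender may be given an input bit at some point of the execution.

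\begin{definition}\label{def:rbc}
A protocol in which each party outputs at most once is a \emph{reliable broadcast} if it has the following two properties.
\begin{itemize}
\item \emph{(Validity)} Suppose $S$ is honest. Then no honest party outputs before $S$ has an input, and if $S$ gets input $v$, every honest party eventually outputs $v$.
\item \emph{(Agreement)} If an honest party outputs $v$, every honest party eventually outputs $v$.
\end{itemize}
It is \emph{terminating} if every honest party halts when it outputs.
\end{definition}

To broadcast a string of fixed length, one runs a copy of the protocol for each bit in parallel and outputs when all copies have done so. This preserves validity, agreement, termination and our time bounds, so we consider only bits.

\subsection{Adversaries and rings}

The adversary is described by a family $\cH$ of nonempty sets of parties, closed under taking supersets. We call its members \emph{plausible}, and we assume $H\in\cH$. For a \emph{threshold adversary} with at most $t<n$ corruptions, the plausible sets are those of size at least $h=n-t$.

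\begin{definition}\label{def:ring}
A \emph{ring} is a partition of the parties into nonempty blocks $B_0,\dots,B_b$ such that $B_i\cup B_{i+1}$ is plausible for every $i$, with indices modulo $b+1$.
\end{definition}

Rings are the $(b+1)$-chains of~\cite{Raykov15}. A threshold adversary has no ring exactly when $2n<(b+1)h$, that is, when $t<\frac{b-1}{b+1}n$ (Lemma~\ref{lem:threshold-ring}).

\section{Outline}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:impossible} recalls why a ring makes broadcast impossible. Section~\ref{sec:nonstop} defines levels and certificates and analyzes the protocol under the assumption that nobody halts. It also shows how to find certificates efficiently against threshold adversaries. Section~\ref{sec:halting} adds the halting rule and derives the characterization and its synchronous consequence. Section~\ref{sec:discussion} lists some remaining questions. The supporting lemmas are proved in the appendix.

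\section{Related Work}\label{sec:related}

The closest work is that of Ghinea, Hirt and Liu-Zhang~\cite{GHL20}, whose model we use and whose bounds are stated above. We know of no later improvement to their terminating protocol, and of no asynchronous characterization for general adversaries and arbitrary $b$.

In the synchronous setting, Considine et al.~\cite{CFF05} reach the optimal threshold with complexity polynomial in the number of channels. Their basic tool, proxcast, grades a message by the pattern of groups in which it was received. The \emph{defects} of Section~\ref{sec:certificates} are these grades, in the asynchronous form used in~\cite{GHL20}. Counting the parties at neighboring grades is also an idea from these two papers. General adversaries were treated by Fitzi and Maurer~\cite{FM98} for pairwise channels and by Raykov~\cite{Raykov15} for groups of any size. We are not aware of an earlier polynomial bound on communication in Raykov's full setting. Synchronous networks in which only some groups have channels are studied in~\cite{JMS12,LMM20}.

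Several other ingredients have precedents. Letting a party be drawn along by the announcements of others goes back to Bracha~\cite{Bracha87} and to Srikanth and Toueg~\cite{ST87}. There it relies on one of any $t+1$ announcements being honest, and an honest minority cannot supply that many. Increasing the number of grades from round to round is used under an honest majority by Fitzi, Liu-Zhang and Loss~\cite{FLL21}. The bound on the length of our paths resembles the bound on the diameter of the trust graph of Wan et al.~\cite{WXSD20}, who work with signatures and synchronous rounds. What is new here is a monotone certificate that an honest minority can extend without either of these, together with the halting rule that monotonicity permits.

\section{A ring rules out reliable broadcast}\label{sec:impossible}

A group has $b$ members and a ring has $b+1$ blocks, so every group misses a block. Consequently, the block that contains the sender can show one face to the parties before the missing block and another face to those after it.

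\begin{theorem}\label{thm:impossible}
If $\cH$ has a ring, there is no reliable broadcast protocol, terminating or not. Every randomized protocol fails with probability at least $1/(b+1)$ against some adversary.
\end{theorem}
\begin{proof}
This is the scenario argument of Fischer, Lynch and Merritt~\cite{FLM86}, as adapted to groups in~\cite{CFF05,Raykov15,GHL20}. See Appendix~\ref{app:impossible}.
\end{proof}

\section{$O(b^2)$ messages per channel suffice when there is no ring}\label{sec:nonstop}

In this section, parties keep running after they decide. The protocol has $b+1$ layers. The first $b$ layers separate the two values, so that at most one of them enters the last layer at any honest party. The last layer feeds its own results back into itself, and this makes a decision spread to everyone.

\subsection{Claims, defects and certificates}\label{sec:certificates}

The possible messages are $\msg(0)$, $\msg(1)$, and the \emph{claims}
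\[
(r,v,k),\qquad 0\le r\le b,\quad v\in\{0,1\},\quad 0\le k\le b-1 .
\]
The claim $(r,v,k)$ says ``in layer $r$, my level for $v$ is at most $k$.'' We refer to $\msg(v)$ and the claims $(r,v,k)$ as \emph{$v$-messages}.

The messages $\msg(0)$ and $\msg(1)$ \emph{conflict}. For $r<b$, the claims $(r,0,i)$ and $(r,1,j)$ conflict if
\[
i+j<b-1+r .
\]
There are no other conflicts. Honest parties enforce this relation when sending and when receiving.
\begin{itemize}
\item \emph{(Sending)} To \emph{announce} a message, a party sends it in the next slot of each of its channels. It does nothing if it has already sent that message. If it has already sent a conflicting one, it also does nothing, and we say that the announcement is \emph{blocked}.
\item \emph{(Receiving)} A party reads the first $2b(b+1)+2$ slots of each channel in order, waiting for a slot before it reads the next. It \emph{accepts} a well-formed message unless it has already accepted a conflicting one on the same channel.
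\end{itemize}

A corrupt party can still send a message to some groups only. The next definition measures how incomplete the delivery looks to a receiver.

\begin{definition}\label{def:defect}
For $P\ne Q$, the \emph{defect} $\delta_P(Q,\mu)$ of a message $\mu$ is the smallest size of a set $A$ of at most $b-2$ parties other than $P,Q$ such that $P$ has accepted $\mu$ from $Q$ in every group containing $A\cup\{P,Q\}$. If there is no such set, the defect is $b-1$. We put $\delta_P(P,\mu)=0$ if $P$ has sent $\mu$, and $\delta_P(P,\mu)=b-1$ otherwise.
\end{definition}

A message that one honest party sees with defect $k$ is soon seen by all honest parties with defect at most $k+1$ (Lemma~\ref{lem:defects}). A certificate allows for this loss at each step of a path.

\begin{definition}\label{def:path}
A \emph{path} is a sequence $(H_0,\dots,H_k)$ of plausible sets, with $0\le k\le b-1$, in which consecutive sets intersect, all other pairs of sets are disjoint, and $S\notin H_j$ for $j\ge1$.
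\end{definition}

\begin{definition}\label{def:certificate}
Party $P$ \emph{holds an $(r,v,k)$-certificate} if there is a path $(H_0,\dots,H_k)$ with $P\in H_k$ such that
\[
\delta_P\big(Q,(r,v,j)\big)\le k-j\qquad\text{for all }0\le j\le k\text{ and }Q\in H_j .
\]
There are no certificates with $k<0$ or $k\ge b$.
\end{definition}

Certificates are found locally and are never transmitted.

\subsection{The nonstop protocol}\label{sec:protocol}

At every moment, each party $P$ has the following \emph{levels} for each value $v$:
\begin{align*}
d_0^v&=\delta_P(S,\msg(v)),\\
d_{r+1}^v&=\begin{cases}
d_r^v&\text{if $P$ holds an $(r,v,d_r^v)$-certificate,}\\
d_r^v+1&\text{otherwise,}
\end{cases}\qquad(0\le r<b)\\
z^v&=\max\big\{k\ :\ -1\le k\le d_b^v\text{ and $P$ holds no $(b,v,k)$-certificate}\big\}.
\end{align*}
In words, $z^v$ starts from $d_b^v$ and steps down for as long as there is a certificate. The levels for $v$ depend only on the $v$-messages that $P$ has accepted or sent, and further $v$-messages never raise them (Lemma~\ref{lem:monotone}).

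Each party follows the rules below for both values of $v$. It acts without delay, one announcement at a time.
\begin{itemize}
\item \emph{(Start)} On getting input $v$, the sender announces $\msg(v)$ in the same event.
\item \emph{(Separate)} For $0\le r<b$, announce every claim $(r,v,k)$ with $k\ge d_r^v$.
\item \emph{(Spread)} Announce every claim $(b,v,k)$ with $k\ge z^v$.
\item \emph{(Decide)} When $z^v=-1$, decide $v$.
\end{itemize}

\subsection{Correctness theorem for the nonstop protocol}

\begin{theorem}\label{thm:nonstop}
Suppose that $\cH$ has no ring. Every execution of the nonstop protocol has the following properties.
\begin{enumerate}
\item No announcement of an honest party is blocked, and no honest party decides both values.
\item Suppose $S$ is honest. If it gets input $v$ at time $T$, all honest parties decide $v$ by time $T+b+2$. No honest party decides before $S$ has an input.
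\item If an honest party decides $v$ at time $T$, all honest parties decide $v$ by time $T+2b+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The absence of rings is used in two ways. It prevents certificates for $0$ and for $1$ from meeting end to end, and it prevents a certificate from being extended indefinitely.

The first fact gives Lemma~\ref{lem:separation}: at every moment, every honest party satisfies
\begin{equation}\label{eq:separation}
d_r^0+d_r^1\ge b-1+r\qquad(0\le r\le b).
\end{equation}
Suppose an honest party announces both $(r,0,i)$ and $(r,1,j)$, where $r<b$. Levels never rise, so at the later announcement $i\ge d_r^0$ and $j\ge d_r^1$. By~\eqref{eq:separation}, the two claims do not conflict. Hence no announcement is blocked. Next, if $d_b^v\ge b$ then $z^v=d_b^v$, so deciding $v$ requires $d_b^v\le b-1$. By~\eqref{eq:separation} we have $d_b^0+d_b^1\ge 2b-1$, so this cannot hold for both values. This proves part~1.

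For part~2, all honest parties have $d_0^v=0$ by time $T+1$. Once they all have $d_r^v=0$ with $r<b$, they have all sent $(r,v,0)$. One unit later, the path $(H)$ gives each of them an $(r,v,0)$-certificate, so $d_{r+1}^v=0$. Thus they all have $z^v\le d_b^v=0$ by time $T+b+1$, and they have sent $(b,v,0)$. One unit later they hold $(b,v,0)$-certificates and decide $v$. Now suppose an honest party decided a value $w$ before $S$ had an input. We could continue the execution from that moment by giving $S$ the input $1-w$. The same party would then also decide $1-w$, contrary to part~1.

If $S$ is honest, part~3 follows from parts~1 and~2. Suppose $S$ is corrupt. The second fact above shows that a certificate of a leading honest party can always be extended by $H$ (Lemma~\ref{lem:handover}). From this we deduce that honest levels stay within one of each other, first for $d_r^v$ (Lemma~\ref{lem:propagate}) and then for $z^v$ (Lemma~\ref{lem:spread}). Lemma~\ref{lem:spread} with $k=-1$ says that all honest parties have $z^v\le0$ by time $T+2b$. They have then all sent $(b,v,0)$. One unit later, $(H)$ gives each of them a $(b,v,0)$-certificate, so $z^v=-1$.
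\end{proof}

\subsection{A polynomial-time variant for threshold adversaries}\label{sec:threshold}

For an arbitrary family $\cH$, a party can look for certificates by exhaustive search. For a threshold adversary, a weaker notion of path suffices, and the search becomes a flow problem.

Call $(H_0,\dots,H_k)$, with $0\le k\le b-1$, a \emph{loose path} if every set has at least $h$ members, no party lies in three of the sets, and $H_0\cap H_{b-1}=\emptyset$ in case $k=b-1$. The \emph{threshold variant} of the protocol uses loose paths in Definition~\ref{def:certificate} and drops the requirement $P\in H_k$.

\begin{theorem}\label{thm:threshold}
If $2n<(b+1)h$, the conclusions of Theorem~\ref{thm:nonstop} hold for the threshold variant, and each party runs in time $n^{O(b)}$.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:nonstop} uses three properties of paths: that $(H)$ is a path, Lemma~\ref{lem:extend}, and Lemma~\ref{lem:meet}. It uses the requirement $P\in H_k$ only to supply the hypothesis, in each of these two lemmas, that a certain intersection is nonempty. The sequence $(H)$ is a loose path, and both lemmas hold for loose paths without that hypothesis (Lemma~\ref{lem:loose}). So the proof applies unchanged.

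Defects can be computed from Definition~\ref{def:defect} in time $n^{O(b)}$. To look for an $(r,v,k)$-certificate, join a source to each party by an arc of capacity $2$. Join each index $j\in\{0,\dots,k\}$ to a sink by an arc of capacity $h$. Join party $Q$ to index $j$ by an arc of capacity $1$ if $\delta_P(Q,(r,v,j))\le k-j$. If $k=b-1$, route the arcs from $Q$ to $0$ and to $b-1$ through a shared vertex of capacity $1$, one for each $Q$. Integral flows of value $(k+1)h$ correspond to certificates whose sets have exactly $h$ members, and every certificate can be shrunk to one of this form. A party repeats this computation at most $n^{O(b)}$ times.
\end{proof}

\section{Parties can halt as soon as they output}\label{sec:halting}

A party cannot simply leave when it decides, because slower parties may need claims that it has not yet made. Nor can we let a single farewell message stand for all claims about $v$. Corrupt parties could use it to evade the conflict rule, on which~\eqref{eq:separation} rests.

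The solution is for a departing party to send every claim about $v$ that the conflict rule still allows. Some of these claims are false. However, they include every claim about $v$ that the party would have made by staying, and they cannot help the other value.

\subsection{The halting rule}

\begin{definition}
The \emph{terminating protocol} is the nonstop protocol with the rule Decide replaced by the following.
\begin{itemize}
\item \emph{(Halt)} When $z^v=-1$, announce every claim $(r,v,k)$, skipping those that are blocked. Then output $v$ and halt.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:halting}
If $\cH$ has no ring, the terminating protocol is a terminating reliable broadcast. If an honest sender gets its input at time $T$, all honest parties halt by time $T+b+2$. If any honest party halts at time $T$, all honest parties halt by time $T+2b+1$. The same holds for the threshold variant when $2n<(b+1)h$.
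\end{theorem}
\begin{proof}
Let $E$ be an execution. If no honest party ever reaches $z^0=-1$ or $z^1=-1$, then $E$ is also an execution of the nonstop protocol. By Theorem~\ref{thm:nonstop}, the sender is then corrupt or has no input, and there is nothing to prove.

Otherwise, call the first moment at which this happens the \emph{split}. Let $v$ be the value concerned and let $T_1$ be the time. We compare $E$ with an execution $E^*$ of the nonstop protocol, defined as follows.
\begin{itemize}
\item $E^*$ coincides with $E$ up to the split.
\item All messages from corrupt parties, and all messages sent by honest parties before the split, arrive at the same times as in $E$.
\item Messages sent by honest parties after the split arrive exactly one unit after they are sent.
\end{itemize}
This schedule satisfies the channel guarantees, so Theorem~\ref{thm:nonstop} applies to $E^*$. There, all honest parties decide $v$ by time $T_1+2b+1$, and none decides $1-v$. If $S$ is honest, it got its input at some time $T$ before the split, this input is $v$, and all honest parties decide by time $T+b+2$.

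It remains to transfer these conclusions to $E$, and we do so separately for the two values. On the value $1-v$, the execution $E$ never gets further than $E^*$ does, so no honest party outputs $1-v$ (Lemma~\ref{lem:losing}). On the value $v$, it never falls behind $E^*$, so each honest party outputs $v$ no later than it decides in $E^*$ (Lemma~\ref{lem:winning}). Validity, agreement and both time bounds follow.
\end{proof}

\subsection{Optimal resilience in asynchronous and synchronous networks}

\begin{theorem}\label{thm:main}
Let $n>b\ge3$. Terminating asynchronous reliable broadcast from groups of size $b$ is possible if and only if $\cH$ has no ring. Against $t$ corruptions, it is possible if and only if
\[
t<\frac{b-1}{b+1}\,n .
\]
Whenever it is possible, it is achieved by a deterministic protocol with the time bounds of Theorem~\ref{thm:halting}, in which each honest party sends at most $2b(b+1)+1$ messages of $O(\log b)$ bits on each of its channels. Against threshold adversaries, each party runs in time $n^{O(b)}$.
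\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:impossible}, \ref{thm:threshold} and~\ref{thm:halting} with Lemma~\ref{lem:threshold-ring}. A party sends each of the $2b(b+1)$ claims at most once, and the sender has one further message.
\end{proof}

In a synchronous network, every delay is one round and the parties know the round number. \emph{Synchronous broadcast} requires all honest parties to output the same bit by a fixed round, even if $S$ is corrupt. If $S$ is honest, this bit must be its input. Our time bounds let us use reliable broadcast in place of signatures in the protocol of Dolev and Strong~\cite{DS83}, in the manner of~\cite{ST87}.

\begin{theorem}\label{thm:sync}
If $\cH$ has no ring, synchronous broadcast can be achieved deterministically in $(2b+1)n$ rounds, with $O(b^2n)$ messages of $O(\log n)$ bits on each channel of an honest party.
\end{theorem}
\begin{proof}
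Let $\tau=2b+1$. Run $n$ copies of the terminating protocol, one with each party as its sender. This is possible because Definition~\ref{def:ring} does not mention the sender. Say that $P$ has \emph{heard from} $Q$ once the copy of $Q$ has produced an output at $P$.

At time $0$, $S$ gives its bit to its own copy. At time $i\tau$, for $1\le i\le n$, a party that has not yet committed \emph{commits} if it has heard from at least $i$ parties, one of which is $S$. On committing, a party other than $S$ gives the input $1$ to its own copy. At time $n\tau$, a party outputs the bit obtained from the copy of $S$ if it has committed, and $0$ otherwise.

If $S$ is honest, all honest parties commit at time $\tau\ge b+2$ with the correct bit. Suppose $S$ is corrupt. If no honest party commits, they all output $0$. Otherwise, let $P$ be the first honest party to commit, at time $i\tau$. By validity, the parties it has heard from are all corrupt, so $i<n$. By time $(i+1)\tau$, every honest party has heard from these parties and from $P$, and so has committed. By agreement in the copy of $S$, they all output the same bit.
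\end{proof}

\section{Concluding Discussion}\label{sec:discussion}

We have shown that small broadcast groups tolerate the same adversaries with or without synchrony, and with or without the requirement that parties halt. In particular, groups of four give a terminating asynchronous protocol against any $t<3n/5$.

Several questions remain. We have not shown that the latency must grow with $b$, or that $b$ separating layers are needed. For long strings, running one copy per bit is probably wasteful, and one would like to use the group channels for only a few bits. For general adversaries our bounds concern communication and latency only, since the cost of finding certificates depends on how $\cH$ is represented. Finally, our protocol uses every group. It would be useful to know how few groups suffice for terminating asynchronous broadcast when $t$ is a constant fraction below the threshold.

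\appendix
\section*{APPENDIX}

\section{Properties of defects and levels}\label{app:defects}

\begin{lemma}\label{lem:defects}
Let $P$ and $P'$ be honest, and let $Q$ be any party. In the nonstop protocol:
\begin{enumerate}
\item Suppose $Q$ is honest. If $\delta_P(Q,\mu)\le b-2$, then $Q$ has sent $\mu$. If $Q$ sends $\mu$ at time $T$, then $\delta_P(Q,\mu)=0$ by time $T+1$.
\item If $\delta_P(Q,\mu)\le k$ at time $T$, then $\delta_{P'}(Q,\mu)\le k+1$ by time $T+1$.
\item If $\mu$ and $\mu'$ conflict, then $\delta_P(Q,\mu)+\delta_P(Q,\mu')\ge b-1$ at every moment.
\end{enumerate}
\end{lemma}
\begin{proof}
Every set of at most $b$ parties lies in a group. So for $P\ne Q$, a defect of at most $b-2$ means that $P$ has accepted $\mu$ from $Q$ in some group. An honest party sends no conflicting messages and does not exceed the slot limit, so everything it sends is accepted within one unit. For $P=Q$, part~1 holds by definition. This proves part~1.

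Part~2 is trivial if $k\ge b-2$ or $P=P'$. Otherwise it follows from part~1 if $Q$ is honest. In the remaining case $P,P',Q$ are distinct. Let $A$ witness the defect at $P$, and put $A'=(A\cup\{P\})\setminus\{P'\}$, so that $|A'|\le k+1\le b-2$. A group containing $A'\cup\{P',Q\}$ also contains $A\cup\{P,Q\}$. Hence $P$ has accepted $\mu$ from $Q$ in that group, after receiving all earlier slots. By time $T+1$, party $P'$ has received the same messages in the same slots, and so accepts $\mu$ too.

For part~3, the case $P=Q$ holds because $P$ sends at most one of the two messages. If $P\ne Q$ and the sum were at most $b-2$, there would be witnesses $A$ and $A'$ with $|A\cup A'\cup\{P,Q\}|\le b$. In a group containing this set, $P$ would have accepted both messages on the same channel, which it never does.
\end{proof}

\begin{definition}
The \emph{$v$-view} of $P$ consists of the $v$-messages that $P$ has sent and the $v$-messages that it has accepted from other parties, the latter recorded together with their channels.
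\end{definition}

\begin{lemma}\label{lem:monotone}
The levels $d_0^v,\dots,d_b^v,z^v$ of $P$ are functions of its $v$-view. None of them increases when the $v$-view is enlarged.
\end{lemma}
\begin{proof}
The definitions involve only defects of $v$-messages. Enlarging the view does not increase these defects, so $d_0^v$ does not increase and all certificates persist. If $d_r^v$ is unchanged, it follows that $d_{r+1}^v$ does not increase. If $d_r^v$ drops, the new $d_{r+1}^v$ is at most the old $d_r^v$, which is at most the old $d_{r+1}^v$. This handles $d_0^v,\dots,d_b^v$ by induction. Finally, $z^v$ is the maximum of a set that can only shrink.
\end{proof}

\section{Properties of rings and paths}\label{app:paths}

\begin{lemma}\label{lem:threshold-ring}
A threshold adversary has a ring if and only if $2n\ge(b+1)h$.
\end{lemma}
\begin{proof}
In a ring, summing $|B_i|+|B_{i+1}|\ge h$ over all $i$ gives $2n\ge(b+1)h$. Conversely, suppose this inequality holds. If $h=1$, any partition into $b+1$ nonempty blocks is a ring, and one exists since $n>b$. If $h\ge2$, give the blocks the sizes $\lceil h/2\rceil,\lfloor h/2\rfloor,\lceil h/2\rceil,\dots$ in turn. Cyclically neighboring blocks then have at least $h$ members together. This uses $\lceil(b+1)h/2\rceil\le n$ parties, and the rest can be added to $B_0$.
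\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $\cH$ has no ring. Let $(H_0,\dots,H_k)$ be a path, and let $K$ be a plausible set with $S\notin K$ and $K\cap H_k\ne\emptyset$. Suppose $K$ is disjoint from $H_j$ whenever $1\le k-j\le b-2$. Then $k\le b-2$, and $(H_0,\dots,H_k,K)$ is a path.
\end{lemma}
\begin{proof}
If $k=b-1$, then $K$ is disjoint from $H_1,\dots,H_{b-2}$, and the sequence $H_0,\dots,H_{b-1},K$ contradicts Lemma~\ref{lem:close}. So $k\le b-2$. Then $K$ is disjoint from all of $H_0,\dots,H_{k-1}$, and Definition~\ref{def:path} is satisfied.
\end{proof}

\begin{lemma}\label{lem:meet}
Suppose that $\cH$ has no ring. Let $(H_0,\dots,H_k)$ and $(H'_0,\dots,H'_{k'})$ be paths with $k+k'\ge b-1$ and $H_k\cap H'_{k'}\ne\emptyset$. Then $H_i\cap H'_j\neq\emptyset$ for some $i,j$ with
\[
1\le(k-i)+(k'-j)\le b-2 .
\]
\end{lemma}
\begin{proof}
The sequence $H_0,\dots,H_k,H'_{k'},\dots,H'_0$ has at least $b+1$ terms. Let $K_0,\dots,K_b$ be the first $b+1$ of them. Consecutive terms intersect. The terms $K_1,\dots,K_{b-1}$ are not at either end of the full sequence, so they do not contain $S$. The positions of $H_i$ and $H'_j$ differ by $(k-i)+(k'-j)+1$. If the conclusion failed, any two terms whose positions differ by at least $2$ and at most $b-1$ would therefore be disjoint. This contradicts Lemma~\ref{lem:close}.
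\end{proof}

\begin{lemma}\label{lem:close}
Let $K_0,\dots,K_b$ be plausible sets such that $K_{i-1}\cap K_i\ne\emptyset$ for $1\le i\le b$, $K_i\cap K_j=\emptyset$ for $2\le|i-j|\le b-1$, and $S\notin K_1\cup\dots\cup K_{b-1}$. Then $\cH$ has a ring.
\end{lemma}
\begin{proof}
Read indices modulo $b+1$. Two of the sets can intersect only if they are neighbors on this cycle. The cycle has length at least four, so no party lies in three of the sets.

Put $S$ in $B_0$. Put any other party in $B_i$ if it lies in $K_{i-1}\cap K_i$ or in $K_i$ alone, and in $B_0$ if it lies in no set. Since $S$ can lie only in $K_b$ and $K_0$, we have $K_i\subseteq B_i\cup B_{i+1}$ for every $i$. So these unions are plausible. The block $B_0$ contains $S$. For $1\le i\le b$, the nonempty set $K_{i-1}\cap K_i$ does not contain $S$, so it lies in $B_i$. Thus all blocks are nonempty.
\end{proof}

\begin{lemma}\label{lem:loose}
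For a threshold adversary with $2n<(b+1)h$, Lemmas~\ref{lem:extend} and~\ref{lem:meet} hold with loose paths in place of paths, and without the hypotheses $K\cap H_k\ne\emptyset$ and $H_k\cap H'_{k'}\neq\emptyset$.
\end{lemma}
\begin{proof}
Since $2n<(b+1)h$, among any $b+1$ plausible sets there are three with a common member.

Consider Lemma~\ref{lem:extend}. If $k=b-1$, a member of $K$ lies in none of $H_1,\dots,H_{b-2}$ and in at most one of $H_0$ and $H_{b-1}$. Then no party lies in three of the $b+1$ sets $H_0,\dots,H_{b-1},K$, which is impossible. So $k\le b-2$, and $K$ is disjoint from $H_0,\dots,H_{k-1}$. Hence no party lies in three sets of the extended sequence. If $k+1=b-1$, then $k\ge1$, so $H_0\cap K=\emptyset$ as required.

Consider Lemma~\ref{lem:meet}, and suppose its conclusion fails. Define $K_0,\dots,K_b$ as in its proof. Two of these sets that come from different paths can then intersect only if their positions differ by $1$ or $b$. Some party lies in three of the sets, at positions $p<q<s$. The three sets do not all come from one path, so $K_p$ comes from the first path and $K_s$ from the second. As $s-p\ge2$, we get $p=0$ and $s=b$. If $K_q$ comes from the first path, then $q=b-1$. If it comes from the second, then $q=1$. In either case, two sets of the same loose path whose indices differ by $b-1$ intersect. The definition of a loose path forbids this.
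\end{proof}

\section{Proof of Theorem~\ref{thm:impossible}}\label{app:impossible}

\begin{proof}
Number the blocks of a ring so that $S\in B_0$. Build a system of processes $B_0,B_1,\dots,B_b,B_{b+1}$, where $B_{b+1}$ is a second copy of $B_0$. Every process runs the honest code of its party. The sender in $B_0$ has input $0$, and its copy in $B_{b+1}$ has input $1$. All messages take one unit of time and are routed as follows.

A message sent to a group $G$ by a process in $B_1\cup\dots\cup B_b$ reaches all copies of all members of $G$. If $G$ meets $B_0$, it has at most $b-1$ members outside $B_0$, so we can fix a block $B_m$ with $1\le m\le b$ that $G$ misses. Messages sent to $G$ from $B_0$ reach its members in $B_0,\dots,B_{m-1}$. Messages sent to $G$ from $B_{b+1}$ reach its members in $B_{m+1},\dots,B_{b+1}$.

Fix $0\le i\le b$. On every channel, all members in $B_i\cup B_{i+1}$ receive the same messages, because they cannot lie on opposite sides of $B_m$. If the owner of the channel lies in $B_i\cup B_{i+1}$, these are the messages that it sent. So the processes in $B_i\cup B_{i+1}$ see a legal execution in which they are the honest parties and the adversary simulates all other processes.

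Validity for $i=0$ makes $B_1$ output $0$. Agreement for $i=1,\dots,b-1$ carries this output to $B_b$. Validity for $i=b$ makes $B_b$ output $1$. Hence, for every choice of the random coins, the protocol fails in at least one of these $b+1$ executions. One of them therefore fails with probability at least $1/(b+1)$.
\end{proof}

\section{Lemmas for Theorem~\ref{thm:nonstop}}\label{app:nonstop}

Throughout this appendix, $\cH$ has no ring and the parties run the nonstop protocol.

\begin{lemma}\label{lem:separation}
At every moment, every honest party has $d_r^0+d_r^1\ge b-1+r$ for $0\le r\le b$.
\end{lemma}
\begin{proof}
Fix an honest party $P$ and a moment. The case $r=0$ is Lemma~\ref{lem:defects}(3) applied to $\msg(0)$ and $\msg(1)$. Suppose the bound holds for some $r<b$ and fails for $r+1$. Since $d_{r+1}^v\ge d_r^v$, we must have
\[
k:=d_r^0=d_{r+1}^0,\qquad k':=d_r^1=d_{r+1}^1,\qquad k+k'=b-1+r .
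\]
So $P$ holds an $(r,0,k)$-certificate $(H_0,\dots,H_k)$ and an $(r,1,k')$-certificate $(H'_0,\dots,H'_{k'})$, and $P\in H_k\cap H'_{k'}$. By Lemma~\ref{lem:meet}, there is a party $Q\in H_i\cap H'_j$ with $1\le(k-i)+(k'-j)\le b-2$. The first inequality gives $i+j<b-1+r$, so $(r,0,i)$ and $(r,1,j)$ conflict. The second gives
\[
\delta_P\big(Q,(r,0,i)\big)+\delta_P\big(Q,(r,1,j)\big)\le b-2 .
\]
This contradicts Lemma~\ref{lem:defects}(3).
\end{proof}

As shown in part~1 of Theorem~\ref{thm:nonstop}, this lemma already implies that no honest announcement is blocked. We use that fact below.

\begin{lemma}\label{lem:handover}
Suppose $S$ is corrupt. Consider a moment, at time $T$, at which an honest party $P$ holds an $(r,v,k)$-certificate and no honest party has sent $(r,v,j)$ for any $j<k$. Then $k\le b-2$. Moreover, if all honest parties have sent $(r,v,k+1)$ by time $T'\ge T$, they all hold $(r,v,k+1)$-certificates by time $T'+1$.
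\end{lemma}
\begin{proof}
Let $(H_0,\dots,H_k)$ be the certificate. If $1\le k-j\le b-2$, then $P$ sees the claim $(r,v,j)$ from each member of $H_j$ with defect at most $b-2$. By Lemma~\ref{lem:defects}(1), no such member is honest. Also $P\in H\cap H_k$ and $S\notin H$. Lemma~\ref{lem:extend} shows that $k\le b-2$ and that $(H_0,\dots,H_k,H)$ is a path.

Let $P'$ be honest. By time $T'+1$, it sees $(r,v,k+1)$ from every member of $H$ with defect $0$, by Lemma~\ref{lem:defects}(1). For $j\le k$, it sees $(r,v,j)$ from every member of $H_j$ with defect at most $k+1-j$, by Lemma~\ref{lem:defects}(2). Since $P'\in H$, the extended path is a certificate for $P'$.
\end{proof}

\begin{lemma}\label{lem:propagate}
Suppose $S$ is corrupt, and let $0\le r\le b$. If an honest party has $d_r^v\le k$ at time $T$, then all honest parties have $d_r^v\le k+1$ by time $T+r+1$.
\end{lemma}
\begin{proof}
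The case $r=0$ is Lemma~\ref{lem:defects}(2). Assume the statement for some $r<b$, and consider a moment, at time $T$, at which an honest party $P$ has $d_{r+1}^v\le k$.

\emph{Case 1: some honest party has $d_r^v\le k-1$ at this moment.} By time $T+r+1$, all honest parties have $d_r^v\le k$, and hence $d_{r+1}^v\le k+1$.

\emph{Case 2: all honest parties have $d_r^v\ge k$ at this moment.} Then $P$ has $d_r^v=d_{r+1}^v=k$, so it holds an $(r,v,k)$-certificate. No honest party has sent $(r,v,j)$ with $j<k$, so Lemma~\ref{lem:handover} applies and $k\le b-2$. By induction, all honest parties have $d_r^v\le k+1$ by time $T+r+1$, and so have sent $(r,v,k+1)$. By time $T+r+2$ they all hold $(r,v,k+1)$-certificates. Each of them then has either $d_r^v\le k$, or $d_r^v=k+1$ with a certificate. In both situations $d_{r+1}^v\le k+1$.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $S$ is corrupt, and let $-1\le k\le b-2$. If an honest party has $z^v\le k$ at time $T$, then all honest parties have $z^v\le k+1$ by time $T+2b-1-k$.
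\end{lemma}
\begin{proof}
We use downward induction on $k$. It suffices to consider the first moment at which any honest party $P$ has $z^v\le k$, and to let $T$ be its time. At this moment, no honest party has sent $(b,v,j)$ with $j\le k$.

\emph{Case 1: $P$ has $d_b^v\le k$.} By Lemma~\ref{lem:propagate}, all honest parties have $z^v\le d_b^v\le k+1$ by time $T+b+1$. This is soon enough, since $b+1\le 2b-1-k$.

\emph{Case 2: $P$ has $d_b^v\ge k+1$.} By the definition of $z^v$, party $P$ holds a $(b,v,k+1)$-certificate. Lemma~\ref{lem:handover} applies to it and gives $k+1\le b-2$. In particular, this case does not occur for $k=b-2$, which starts the induction. Since $P$ has $z^v\le k+1$, the statement for $k+1$ shows that all honest parties have $z^v\le k+2$ by time $T+2b-2-k$. They have then sent $(b,v,k+2)$. By Lemma~\ref{lem:handover}, one unit later they all hold $(b,v,k+2)$-certificates. So none of them has $z^v=k+2$, and all have $z^v\le k+1$.
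\end{proof}

\section{Lemmas for Theorem~\ref{thm:halting}}\label{app:halting}

Let $E$, $E^*$ and $v$ be as in the proof of Theorem~\ref{thm:halting}, and put $w=1-v$. Whether a message is accepted depends only on the contents of its channel. Hence, until it halts, an honest party accepts the same messages from corrupt parties at the same times in both executions. In both executions, a message sent by an honest party is accepted within one unit by every honest recipient that is still running.

\begin{lemma}\label{lem:losing}
No honest party reaches $z^w=-1$ in $E$. Every $w$-message that an honest party sends in $E$ is also sent by that party at some point of $E^*$.
\end{lemma}
\begin{proof}
We use induction along the events of $E$. Suppose the second assertion holds for all messages sent so far. Then the current $w$-view of an honest party $P$ in $E$ is contained in its final $w$-view in $E^*$. By Lemma~\ref{lem:monotone}, its current levels for $w$ are at least its final levels in $E^*$. As $P$ never decides $w$ in $E^*$, it has $z^w\ge0$ in $E$.

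The rule Halt is therefore not triggered for $w$. An honest sender never sends $\msg(w)$. So if the next event is the sending of a $w$-message by $P$, that message is a claim called for by Separate or Spread. The same rule calls for it at the final levels in $E^*$, where no announcement is blocked. Thus $P$ sends it in $E^*$.
\end{proof}

\begin{lemma}\label{lem:winning}
Let $P$ be honest. If $P$ sends a $v$-message at time $T$ in $E^*$, it sends that message by time $T$ in $E$. If $P$ decides $v$ at time $T$ in $E^*$, it outputs $v$ by time $T$ in $E$.
\end{lemma}
\begin{proof}
We first note that a $v$-message $\mu$ that $P$ sends in $E^*$ is never blocked in $E$. It could be blocked only by a conflicting $w$-message that $P$ has sent in $E$. By Lemma~\ref{lem:losing}, $P$ would send both messages in $E^*$, which is impossible.

We now use induction along the events of $E^*$. The executions agree before the split, and an honest sender sends $\msg(v)$ before the split. So consider a later event, at time $T$, in which $P$ sends a claim $\mu$ about $v$ or decides $v$.

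\emph{Case 1: $P$ has halted in $E$ by time $T$.} By Lemma~\ref{lem:losing}, its output is $v$. Before halting it announced every claim about $v$. Since $\mu$ is not blocked, it has been sent.

\emph{Case 2: $P$ has not halted in $E$ by time $T$.} We claim that its $v$-view in $E$ by time $T$ contains its $v$-view in $E^*$ just before the event. Messages from corrupt parties, and honest messages sent before the split, are accepted at the same times in both executions. The messages that $P$ itself has sent are covered by induction. Any other message in the view was sent in $E^*$ by an honest party after the split, and so at time at most $T-1$. By induction it is sent in $E$ by time $T-1$, and $P$ accepts it by time $T$. This proves the claim.

By Lemma~\ref{lem:monotone}, the levels of $P$ for $v$ in $E$ are then at most its levels in $E^*$ just before the event. If the event is a decision, $P$ has $z^v=-1$ in $E$ and has halted, contrary to the assumption of this case. Otherwise, the rule that called for $\mu$ in $E^*$ also calls for it in $E$ by time $T$. Since $\mu$ is not blocked, it is sent.
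\end{proof}

\end{document}
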